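\documentclass[12pt,letterpaper]{article}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\obs}{\mathrm{obs}}

\title{G-estimation and effect modifier selection under unmeasured confounding: sharp entropy bounds for repeated outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
G-estimation of a structural nested mean model (SNMM) is usually justified by sequential ignorability, which fails when an unrecorded patient characteristic influences both treatment and outcome. We determine how much bias such a characteristic can cause when outcomes are repeated over $J$ sessions. Its action may be nonlinear, may change over time and may involve arbitrary feedback. We prove that the overlap-weighted bias of the blip function, summed over all sessions, is at most the entropy $h$ of the confounder, with best possible constant one. A confounder with $K$ classes therefore biases G-estimation by at most order $(\log K)/J$. For $K\ge3$, this order is attained at every nondegenerate observed law. For stationary Markov data we find the identified set exactly to first order: multiplied by $J/h$, it converges to an explicit convex body. A penalized G-estimator selects effect modifiers from $d$ candidates in $n$ patients at signal strength $\{\log d/(nJ)\}^{1/2}+h/J$, plus a nuisance estimation term, and the first two terms are necessary. Finally, the worst-case bias for $\ell$ consecutive treatments grows exponentially in $\ell$, so the protection ends when $\ell$ is of order $\log(J/h)$.
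\end{abstract}

\section{Introduction}

Studies of effect modification ask for whom, and under which circumstances, a treatment works. With a time-varying treatment, SNMMs describe this heterogeneity through a blip function that is fitted by G-estimation (Robins, 1994; Vansteelandt and Joffe, 2014). For repeated outcomes, Boruvka et al.\ (2018) estimated moderated short-term effects, and Jaman et al.\ (2024) introduced penalized G-estimation to select the modifiers from the data. Jaman et al.\ (2025) then studied inference after this selection. All of these methods assume that treatment is sequentially ignorable given the recorded history.

The hemodiafiltration study of Jaman et al.\ (2024) shows why this assumption is a concern. Their causal diagram contains unmeasured variables $F$, which are assumed not to be confounders. Yet a trait such as frailty could affect both where a patient is dialysed and how well a session goes. It could then produce an apparent effect or an apparent effect modifier. On the other hand, a patient contributes hundreds of sessions, and a trait that keeps influencing treatments and outcomes leaves evidence in the record. We ask how much protection this provides when nothing is assumed about how the trait acts.

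Existing methods for time-invariant confounding impose structure on its action. Blackwell and Yamauchi (2021) use a parametric propensity score with a scalar fixed effect, and Chernozhukov et al.\ (2013) assume time homogeneity. Deconfounder methods fit a latent variable model and adjust for a substitute confounder (Wang and Blei, 2019; Bica et al., 2020; Hatt and Feuerriegel, 2021); D'Amour (2019) gives counterexamples to nonparametric identification in the multi-cause setting. Kausik et al.\ (2022) cluster the trajectories of a stationary process, and Zhang (2026) requires histories that are informative about the latent factors. Sensitivity analyses instead limit the influence of the confounder on each decision (Namkoong et al., 2020). The closest work to ours is that of Jiang et al.\ (2023), who bound the effect of a single treatment when the confounder has small entropy. Their bounds shrink as the entropy tends to zero. Jung and Kang (2026) and Breunig (2026) also use information measures for a single treatment.

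We show that with repeated outcomes the entropy need only be small relative to the number of sessions. To confound a session, $F$ must reveal information about itself in that session, and it has only a limited amount to reveal. The chain rule for information has been used in this way in other fields (Gossner, 2011; Raghavendra and Tan, 2012; Russo and Van Roy, 2016). Our main result is that the resulting limit is exact: one baseline variable, with essentially the minimal entropy, can produce a prescribed bias at every history while leaving the observed law unchanged. To our knowledge, neither the longitudinal bound nor this converse has appeared before.

Section~\ref{method} gives the model, the bias bound, the identified set, the selection method and the result for sustained treatment. Section~\ref{application} draws the implications for the hemodiafiltration study, and Section~\ref{discussion} concludes. All proofs are in the Appendix.

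\section{Methodology}\label{method}

\subsection{Notation and model with assumptions}

At session $j=1,\ldots,J$, a patient has covariates $L_j$, a binary treatment $A_j$ and an outcome $Y_j$. All actual and potential outcomes are scaled to lie in $[0,1]$. Let $H_j$ be everything recorded before $A_j$, including earlier treatments and outcomes. Write $X_j=(A_j,Y_j,L_{j+1})$, so that $H_{j+1}=(H_j,X_j)$. The full record $O=H_{J+1}$ has law $P$. Variables take values in standard Borel spaces.

Let $Y_j^0=Y_j(\overline A_{j-1},0)$ be the outcome had treatment been withheld at session $j$. As in Jaman et al.\ (2024), the target is the proximal blip
\[
\gamma_j=\E(Y_j-Y_j^0\mid H_j,A_j=1).
\]
The linear SNMM states that $\gamma_j=W_j^\top\psi$, where the candidate modifiers $W_j\in[-1,1]^d$ are functions of $H_j$.

Let $F$ be an unmeasured baseline variable, and put $\pi_j^F=\Pr(A_j=1\mid H_j,F)$ and $\mu_j^F=\E(Y_j^0\mid H_j,F)$. We use the following assumptions.
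\begin{itemize}
\item Consistency: $Y_j=Y_j^0$ when $A_j=0$.
\item Latent ignorability: $Y_j^0$ is independent of $A_j$ given $(H_j,F)$.
\item Latent positivity (only where stated): $0<\pi_j^F<1$.
\end{itemize}
A \emph{model} is a joint law of $F$, $O$ and the potential outcomes that satisfies the first two assumptions. The variable $F$ may affect every other variable and may modify the treatment effect.

We measure the size of $F$ by its Shannon entropy $\Ent(F)$ in nats, or by the mutual information $I(F;O)$. If $F$ has $K$ classes, then $I(F;O)\le\Ent(F)\le\log K$. The symbol $h$ denotes an upper bound on $I(F;O)$. Some such restriction is needed, because latent ignorability always holds with $F=(A_1,\ldots,A_J)$. Thus $h=0$ implies sequential ignorability, while $h=J\log2$ restricts nothing. We write $\KL$ for Kullback--Leibler divergence and $\kl(x\|y)$ for the divergence between Bernoulli laws with means $x$ and $y$.

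\subsection{G-estimation with repeated outcomes}

Define the observable quantities
\begin{gather*}
\pi_j=\Pr(A_j=1\mid H_j),\qquad m_j=\E(Y_j\mid H_j,A_j=0),\qquad \sigma_j^2=\mathrm{Var}(Y_j\mid H_j,A_j=0),\\
\gamma_j^{\obs}=\E(Y_j\mid H_j,A_j=1)-m_j .
\end{gather*}
Sequential ignorability would give $\gamma_j=\gamma_j^{\obs}$. We call
\[
b_j=\mathrm{Cov}(A_j,Y_j^0\mid H_j)=\pi_j(1-\pi_j)(\gamma_j^{\obs}-\gamma_j)
\]
the \emph{bias} at session $j$. It is a function of $H_j$ and is zero when $\pi_j\in\{0,1\}$.

\begin{theorem}[Total Confounding Bias]\label{thm1}
In every model,
\begin{equation}\label{main}
\sum_{j=1}^J\E\big\{\pi_j(1-\pi_j)\,|\gamma_j^{\obs}-\gamma_j|\big\}\le I(F;O)\le\Ent(F).
\end{equation}
No constant smaller than one can multiply $\Ent(F)$ in this bound.
\end{theorem}
The proof is in Section~\ref{pf1} of the Appendix. It uses no positivity or stationarity, and it does not require that $F$ can be recovered from the data.

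Let $\psi^{\obs}$ solve the population G-estimating equation $\sum_j\E\{W_j(A_j-\pi_j)(Y_j-A_jW_j^\top\psi^{\obs}-m_j)\}=0$. Under the linear SNMM, $\Gamma_0(\psi^{\obs}-\psi)=J^{-1}\sum_j\E(W_jb_j)$, where $\Gamma_0=J^{-1}\sum_j\E\{\pi_j(1-\pi_j)W_jW_j^\top\}$. This gives the following corollary.

\begin{corollary}[Bias of G-estimation]\label{cor1}
Under the linear SNMM, $\|\Gamma_0(\psi^{\obs}-\psi)\|_\infty\le h/J$. For a constant effect,
\[
|\psi^{\obs}-\psi|\le\frac{h}{\sum_{j=1}^J\E\{\pi_j(1-\pi_j)\}}.
\]
\end{corollary}

\begin{remark}\label{rem1}
Continuous and time-varying confounders are also covered.
(i) Suppose that $F\in[0,1]^k$ and that the laws $P_f$ of $O$ given $F=f$ satisfy $\KL(P_f\|P_{f'})\le CJ\|f-f'\|_\infty^2$. Then we may take $h=k\log\lceil\sqrt J\rceil+C$.
(ii) Suppose that latent ignorability at session $j$ holds given the history $\overline U_j$ of a discrete hidden process, which may respond to treatment. Then the sum in (\ref{main}) is at most $\Ent(\overline U_J)$. For a process with $K$ states and at most $r$ changes of state, this is at most $(r+1)\log K+r\log J$.
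\end{remark}

\subsection{The identified set}\label{identified}

One might hope that the dependence among sessions reveals enough about $F$ to remove the remaining bias. The next two theorems show that it does not.

\begin{theorem}[Finitely Many Classes]\label{thm2}
(a) Let $P$ be any observed law with $0<\pi_j<1$. Let $K\ge3$ and $k=\lfloor\log_3K\rfloor$. Suppose that the functions $\gamma_j$ of $H_j$ satisfy
\[
|\gamma_j-\gamma_j^{\obs}|\le\frac{(1-\pi_j)\sigma_j^2}{240\lceil J/k\rceil},\qquad j=1,\ldots,J.
\]
Then they are the true blips in some model with observed law $P$, latent positivity and at most $K$ classes.

(b) If $F$ has two classes, $\pi_j\le1-\delta$, and $|b_j|\ge b$ almost surely for every $j$, then $b\le4/(\delta J^2)$.
\end{theorem}
The proof is in Section~\ref{pf2} of the Appendix. By Theorem~\ref{thm1} and part (a), the identified set for a constant effect has length of order $\min\{1,(\log K)/J\}$ whenever $K\ge3$, $\gamma_j^{\obs}$ is constant and (C1) below holds. Part (b) shows that three classes are needed for this conclusion.

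To find the exact constant, let $\Lambda_j(t)=\log\E(e^{tY_j}\mid H_j,A_j=0)$ and define
\begin{equation}\label{kappa}
\kappa_j^\pm=\sup_{q\in(0,1),\ t\in\mathbb R}\ \frac{\pm(q-\pi_j)\{\Lambda_j'(t)-m_j\}}{\kl(q\|\pi_j)+(1-q)\{t\Lambda_j'(t)-\Lambda_j(t)\}},
\end{equation}
with $0/0=0$. These observable quantities are the largest positive and negative biases that one nat of information can produce at the history $H_j$. Expansion at $(q,t)=(\pi_j,0)$ and Lemma~\ref{lem1} of the Appendix give $\sigma_j\sqrt{\pi_j}\le\kappa_j^\pm\le1$. We impose two conditions, on the observed law only.
\begin{enumerate}
\item[(C1)] For some $\delta>0$, $\delta\le\pi_j\le1-\delta$ and $\sigma_j^2\ge\delta$.
\item[(C2)] There are states $S_j$, functions of $H_j$, such that the law of $(A_j,Y_j,S_{j+1})$ given $H_j$ is a fixed kernel evaluated at $S_j$. The Markov chain $(S_j)$ is stationary and uniformly ergodic, and its law does not depend on $J$.
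\end{enumerate}
Under (C2), $\pi$ and $\kappa^\pm$ are functions of the state. For a bounded function $w$ of the state, with positive and negative parts $w_+$ and $w_-$, put
\[
\|w\|_*=\E\big(w_+/\kappa^++w_-/\kappa^-\big).
\]

\begin{theorem}[Minimal Entropy of a Confounder]\label{thm3}
Assume (C1) and (C2). Let $w$ be bounded with $\|w\|_*>0$, and let $t_J\to0$ with $\liminf Jt_J>0$. Consider all models with observed law $P$ and latent positivity in which $b_j=t_Jw(S_j)$ almost surely for every $j\le J$. The infimum of $\Ent(F)$ over these models is at least $Jt_J\|w\|_*$ for every $J$, and it equals
\[
\{1+o(1)\}\,Jt_J\|w\|_*\qquad\text{as }J\to\infty .
\]
\end{theorem}
The proof is in Section~\ref{pf3} of the Appendix. The main difficulty is that the bias must be exact at every history, including rare histories that are unusually informative about $F$. This exactness is what allows us to impose an SNMM.

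\begin{corollary}[Exact Limit of the Identified Set]\label{cor2}
Assume (C1) and (C2). Let $W_j=W(S_j)$ have fixed dimension, let $\E(WW^\top)$ be nonsingular, and suppose that $\gamma_j^{\obs}=W_j^\top\psi^{\obs}$. Let $\Psi_J(h)$ be the set of $\psi$ for which $\gamma_j=W_j^\top\psi$ in some model with observed law $P$, latent positivity and $\Ent(F)\le h$. If $h=o(J)$ and $\liminf h>0$, then in Hausdorff distance
\[
\frac Jh\{\psi^{\obs}-\Psi_J(h)\}\longrightarrow\mathcal K=\big\{\Delta:\ \|\pi(1-\pi)W^\top\Delta\|_*\le1\big\}.
\]
The left side is contained in $\mathcal K$ for every $J$.
\end{corollary}

\subsection{Proposed method (penalized G-estimation)}\label{penalized}

We now observe $n$ independent patients, indexed by $i$, and assume the linear SNMM with at most $s$ nonzero coefficients. Let $\widehat\pi_{ij},\widehat m_{ij}\in(0,1)$ be predictions of $\pi_{ij},m_{ij}$. They may be computed by any method from $H_{ij}$, the records of patients $1,\ldots,i-1$, and independent external data. Define
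\[
U(\psi)=\frac1{nJ}\sum_{i,j}W_{ij}(A_{ij}-\widehat\pi_{ij})(Y_{ij}-A_{ij}W_{ij}^\top\psi-\widehat m_{ij})=U(0)-\widehat\Gamma\psi .
\]
The matrix $\widehat\Gamma=(nJ)^{-1}\sum_{i,j}A_{ij}(1-\widehat\pi_{ij})W_{ij}W_{ij}^\top$ is positive semidefinite. Let $\widehat\psi$ minimize $\psi^\top\widehat\Gamma\psi/2-U(0)^\top\psi+\lambda\|\psi\|_1$, so that it solves the $\ell_1$-penalized G-estimating equation. Dependence within a patient is handled by the predictions, and no working correlation matrix is used.

We measure the quality of the predictions by their excess log loss per patient and by the usual doubly robust remainder:
\[
\mathcal E=\frac1n\sum_{i,j}\E\big\{\kl(\pi_{ij}\|\widehat\pi_{ij})+(1-\pi_{ij})\kl(m_{ij}\|\widehat m_{ij})\big\},\qquad
\mathcal R=\frac1n\sum_{i,j}\E\big|(\pi_{ij}-\widehat\pi_{ij})(m_{ij}-\widehat m_{ij})\big|.
\]
Both refer to regressions on the observed history, and neither involves $F$. Put $B=h+\mathcal E$. If $\pi_j\le1-\delta$, we may instead put $B=h/\delta+\mathcal R$. Fix $\alpha\in(0,1/2)$ and assume the following design condition.
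\begin{enumerate}
\item[(C3)] There is a matrix $\Gamma$ whose inverse has absolute row sums at most $M$, such that $\max_{k,l}|\widehat\Gamma_{kl}-\Gamma_{kl}|\le1/(8Ms)$ with probability at least $1-\alpha$.
\end{enumerate}

\begin{theorem}[Selection Without Sequential Ignorability]\label{thm4}
Assume (C3) and let
\[
\lambda\ge2\sqrt{\frac{8\log(4d/\alpha)}{nJ}}+\frac{4B}{\alpha J}.
\]
With probability at least $1-2\alpha$, $\widehat\psi$ exists and $\|\widehat\psi-\psi\|_\infty\le3M\lambda$. On this event, the set $\{k:|\widehat\psi_k|>3M\lambda\}$ contains no false modifier, and it contains every $k$ with $|\psi_k|>6M\lambda$.
\end{theorem}

The second choice of $B$ shows that double robustness is retained: $\mathcal R=0$ if either regression is correct. The first choice needs no overlap. Suppose, for example, that each regression is predicted by exponential weighting of $N$ candidates, such as the forecasts of different latent class models. The log loss is exp-concave, so its cumulative regret is at most $\log N$ (Cesa-Bianchi and Lugosi, 2006, Chapter~3). Hence $\mathcal E$ exceeds the loss of the best pair of candidates by at most $2(\log N)/n$.

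\begin{theorem}[Necessary Signal Strength]\label{thm5}
Let $d\ge16$ and $K\ge3$. Consider models in which the $W_j$ are independent and uniform on $\{-1,1\}^d$, $\pi_j=m_j=1/2$ are known, and $F$ has at most $K$ classes. Let $\psi$ be zero or have one nonzero coordinate, equal to $\beta>0$. If
\[
\beta\le\max\left[\min\left\{\frac12,\sqrt{\frac{\log d}{8nJ}}\right\},\ \frac1{1920\lceil J/\lfloor\log_3K\rfloor\rceil}\right],
\]
then every selection rule errs with probability at least $1/2$ in one of these models.
\end{theorem}
Theorems~\ref{thm4} and~\ref{thm5} are proved in Section~\ref{pf45} of the Appendix. In the models of Theorem~\ref{thm5}, $\mathcal E=0$, and (C3) holds with $M=4$ once $\log d/(nJ)$ is small. For fixed $\alpha$, the minimax signal strength is therefore of order $\{\log d/(nJ)\}^{1/2}+(\log K)/J$.

\subsection{Sustained treatment}

For $1\le\ell\le J$, put $J_\ell=J-\ell+1$ and consider the mean outcome after $\ell$ consecutive treatments,
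\[
\theta_\ell=\frac1{J_\ell}\sum_{j=1}^{J_\ell}\E\,Y_{j+\ell-1}(\overline A_{j-1},1,\ldots,1).
\]
Let $\theta_\ell^{\obs}$ be the value given by the g-formula (Robins, 1986) applied to $P$. Here we assume latent positivity and the usual stronger form of ignorability, for all future potential outcomes and covariates given $(H_j,F)$. The g-formula is then valid conditionally on $F$.

\begin{theorem}[Length of the Protected Horizon]\label{thm6}
(a) If $\pi_j\ge\delta$ with $0<\delta\le1/2$, then $|\theta_\ell-\theta_\ell^{\obs}|\le48\,\delta^{-\ell}h/J_\ell$.

(b) Suppose that under $P$ all treatments and outcomes are independent fair coins. For every integer $k\ge1$, there is a model with this observed law, $\Ent(F)=k\log2$ and $1/4\le\pi_j^F\le3/4$, in which
\[
\theta_\ell-\theta_\ell^{\obs}\ge\tfrac1{96}\min\{1,\ 2^\ell k/J_\ell\}.
\]
\end{theorem}
The proof is in Section~\ref{pf6} of the Appendix. For the law in part (b) and $h\ge\log2$, the worst-case bias has order $\min(1,2^\ell h/J_\ell)$. It vanishes if and only if $\log_2(J/h)-\ell\to\infty$. In particular, one unmeasured bit can bias the always-treat mean by a constant, however long the follow-up.

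\section{Implications for the hemodiafiltration study}\label{application}

Corollary~\ref{cor1} gives a simple sensitivity analysis. To explain away a constant effect $\psi^{\obs}$, a confounder needs entropy at least $|\psi^{\obs}|\sum_j\E\{\pi_j(1-\pi_j)\}$.

The cohort of Jaman et al.\ (2024) has about 360 sessions per patient. Consider a hypothetical session-level treatment in such a cohort, with $\pi_j(1-\pi_j)$ averaging $0.2$. A confounder with ten classes could bias its effect by at most $(\log10)/72\approx0.032$ of the outcome range. Explaining away an effect of $0.1$ would take $7.2$ nats, and hence more than 1,300 classes.

The conclusion for dialysis facility is different. For $j\ge2$ we have $\pi_j(1-\pi_j)\le\Pr(A_j\ne A_{j-1}\mid H_j)$, so the denominator in Corollary~\ref{cor1} is at most $1/4$ plus the expected number of treatment switches. Jaman et al.\ report 27 switches among 457 patients in the six sessions that they analyse. This puts the denominator at no more than about $0.31$, and the bound is uninformative even for one bit. Additional sessions protect an analysis only to the extent that treatment continues to vary within patients.

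\section{Discussion}\label{discussion}

Sequential ignorability can be replaced by a bound on the information carried by unmeasured confounders, at a cost of order $h/J$ for proximal effects. This cost cannot be reduced, and under (C1) and (C2) its constant is known. The same assumption gives no such protection for treatment sustained beyond a logarithmic number of sessions.

The results have limitations. The entropy bound is itself an assumption, and it is not useful for a hidden variable that is drawn afresh at every session. The nuisance regressions must use the patient's earlier treatments and outcomes well enough to make $\mathcal E/J$ or $\mathcal R/J$ small. A pooled model that ignores this history need not do so. We have treated bounded outcomes and binary treatments, and we have not studied finite-sample performance by simulation. Informative censoring, and the exact constant when the number of classes is fixed instead of the entropy, remain open.

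\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aumann, R.~J. and Maschler, M. (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.
\item Bica, I., Alaa, A.~M., and van der Schaar, M. (2020). Time series deconfounder: estimating treatment effects over time in the presence of hidden confounders. arXiv:1902.00450.
\item Blackwell, M. and Yamauchi, S. (2021). Adjusting for unmeasured confounding in marginal structural models with propensity-score fixed effects. arXiv:2105.03478.
\item Boruvka, A., Almirall, D., Witkiewitz, K., and Murphy, S.~A. (2018). Assessing time-varying causal effect moderation in mobile health. \emph{J. Amer. Statist. Assoc.}, 113:1112--1121.
\item Bretagnolle, J. and Huber, C. (1979). Estimation des densit\'es: risque minimax. \emph{Z. Wahrsch. Verw. Gebiete}, 47:119--137.
\item Breunig, C. (2026). Unconfoundedness as an information constraint. arXiv:2611.03550.
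\item Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.
\item Chernozhukov, V., Fern\'andez-Val, I., Hahn, J., and Newey, W. (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica}, 81:535--580.
\item D'Amour, A. (2019). On multi-cause causal inference with unobserved confounding: counterexamples, impossibility, and alternatives. \emph{AISTATS}.
\item Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica}, 79:1627--1641.
\item Hatt, T. and Feuerriegel, S. (2021). Sequential deconfounding for causal inference with unobserved confounders. arXiv:2104.09323.
\item Horstein, M. (1963). Sequential transmission using noiseless feedback. \emph{IEEE Trans. Inform. Theory}, 9:136--143.
\item Jaman, A., Wang, G., Ertefaie, A., Bally, M., L\'evesque, R., Platt, R.~W., and Schnitzer, M.~E. (2024). Penalized G-estimation for effect modifier selection in a structural nested mean model for repeated outcomes. arXiv:2402.00154.
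\item Jaman, A., et al. (2025). Valid post-selection inference for penalized G-estimation. Preprint.
\item Jiang, Z., Wei, L., and Kocaoglu, M. (2023). Approximate causal effect identification under weak confounding. arXiv:2306.13242.
\item Jung, Y. and Kang, B. (2026). Information-theoretic causal bounds under unmeasured confounding. arXiv:2601.17160.
\item Kausik, C., Lu, Y., Tan, K., Makar, M., Wang, Y., and Tewari, A. (2022). Offline policy evaluation and optimization under confounding. arXiv:2211.16583.
\item Kohn, R.~V. and Serfaty, S. (2006). A deterministic-control-based approach to motion by curvature. \emph{Comm. Pure Appl. Math.}, 59:344--407.
\item Kumar, G.~R., Li, C.~T., and El Gamal, A. (2014). Exact common information. \emph{IEEE ISIT}.
\item Lounici, K. (2008). Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. \emph{Electron. J. Stat.}, 2:90--102.
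\item Namkoong, H., Keramati, R., Yadlowsky, S., and Brunskill, E. (2020). Off-policy policy evaluation for sequential decisions under unobserved confounding. arXiv:2003.05623.
\item Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}.
\item Robins, J.~M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math. Modelling}, 7:1393--1512.
\item Robins, J.~M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Comm. Statist. Theory Methods}, 23:2379--2412.
\item Russo, D. and Van Roy, B. (2016). An information-theoretic analysis of Thompson sampling. \emph{J. Mach. Learn. Res.}, 17(68):1--30.
\item Vansteelandt, S. and Joffe, M. (2014). Structural nested models and G-estimation: the partially realized promise. \emph{Statist. Sci.}, 29:707--731.
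\item Wang, Y. and Blei, D.~M. (2019). The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.}, 114:1574--1596.
\item Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.
\end{list}}

\appendix
\section{Appendix}

We omit the session index when only one session is involved.

\subsection{Proof of Theorem 1}\label{pf1}

\begin{lemma}\label{lem1}
For $q,\pi,x,m\in[0,1]$, with the convention $0\cdot\infty=0$,
\[
|(q-\pi)(x-m)|\le\kl(q\|\pi)+(1-q)\kl(x\|m).
\]
\end{lemma}
\emph{Proof.} The case $\pi=1$ is immediate. Otherwise put $t=(1-q)/(1-\pi)$, $k=\kl(x\|m)$ and $\phi(t)=t\log t-t+1\ge0$. Then
\[
\kl(q\|\pi)\ge(1-\pi)\phi(t),\qquad q-\pi=(1-\pi)(1-t).
\]
It suffices to show that $(1-t)z\le\phi(t)+tk$ for $z=\pm(x-m)$. This is clear if $t=0$, so we may assume $k<\infty$. Minimizing over $t$ gives $\phi(t)+t(k+z)\ge1-e^{-k-z}$. The inequality of Bretagnolle and Huber (1979) states that $z^2\le1-e^{-k}$. Hence $e^{-k}\le(1-z)(1+z)\le(1-z)e^z$, and $1-e^{-k-z}\ge z$. \hfill$\square$

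\medskip
By latent ignorability,
\begin{equation}\label{cov}
b_j=\E\{(A_j-\pi_j)(Y_j^0-m_j)\mid H_j\}=\E\{(\pi_j^F-\pi_j)(\mu_j^F-m_j)\mid H_j\}.
\end{equation}
Let $K_j^0$ be the divergence of the law of $Y_j$ given $(H_j,F,A_j=0)$ from its law given $(H_j,A_j=0)$. When $\pi_j^F<1$, the first law has mean $\mu_j^F$. Replacing $Y_j$ by a Bernoulli variable with mean $Y_j$ then shows that $K_j^0\ge\kl(\mu_j^F\|m_j)$. The chain rule gives
\begin{equation}\label{chain}
\sum_j\E\{\kl(\pi_j^F\|\pi_j)+(1-\pi_j^F)K_j^0\}\le\sum_jI(F;X_j\mid H_j)\le I(F;O).
\end{equation}
Applying Lemma~\ref{lem1} inside (\ref{cov}) proves (\ref{main}).

For sharpness, let $F$ be Bernoulli with mean $\eta$, let $Y_j^0=F$, and let all treated outcomes be zero. Patients with $F=1$ are always treated. Patients with $F=0$ are untreated at each session independently with probability $r$. Put $s_j=(1-r)^{j-1}$. A patient is treated at all sessions before $j$ with probability $\eta+(1-\eta)s_j$. On this event, $b_j=p(1-p)r$ with $p=\eta/\{\eta+(1-\eta)s_j\}$. Letting $J\to\infty$ and then $r\to0$,
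\[
\sum_j\E b_j=\sum_j\frac{\eta(1-\eta)(s_j-s_{j+1})}{\eta+(1-\eta)s_j}\longrightarrow\int_0^1\frac{\eta(1-\eta)\,ds}{\eta+(1-\eta)s}=\eta\log\frac1\eta .
\]
The ratio of this limit to $\Ent(F)$ tends to one as $\eta\to0$. \hfill$\square$

\medskip
For Remark~\ref{rem1}(i), let $Q$ be the uniform mixture of the $P_f$ over a regular grid with $\lceil\sqrt J\rceil^k$ points. Then $I(F;O)\le\E\,\KL(P_F\|Q)\le k\log\lceil\sqrt J\rceil+C$. For (ii), the argument above gives $\E|b_j|\le\Ent(\overline U_j\mid H_j)-\Ent(\overline U_j\mid H_{j+1})$. The sum of these differences is at most $\sum_j\Ent(U_j\mid\overline U_{j-1},H_j)\le\Ent(\overline U_J)$.

\subsection{Constructing models with a given observed law}\label{construct}

We build models by prescribing their posterior probabilities, as in the splitting technique of Aumann and Maschler (1995). Fix $P$ with $0<\pi_j<1$. Let $F$ have a prior $(p_{1,f})$ on a finite set and be independent of $L_1$. At session $j$, choose functions $\varphi_{j,f}>-1$ of $(H_j,X_j)$ such that
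\begin{equation}\label{split}
\E_P(\varphi_{j,f}\mid H_j)=0,\qquad\sum_fp_{j,f}\varphi_{j,f}=0,
\end{equation}
and set $p_{j+1,f}=p_{j,f}(1+\varphi_{j,f})$. Given $(H_j,F=f)$, let $X_j$ have density $1+\varphi_{j,f}$ relative to $P(\cdot\mid H_j)$. By induction, $O$ has law $P$ and $p_j$ is the posterior of $F$ given $H_j$. Now generate the variables in time order from these conditional laws, using independent errors. The resulting structural equations define all potential outcomes. They satisfy consistency, both forms of latent ignorability, and latent positivity.

For a centred $\varphi>-1$, define
\[
\alpha(\varphi)=\E_P(A\varphi\mid H),\quad\beta(\varphi)=\E_P\{(1-A)(Y-m)\varphi\mid H\},\quad R(\varphi)=\frac{\alpha(\varphi)\beta(\varphi)}{1-\pi-\alpha(\varphi)}.
\]
A class with density $1+\varphi$ has $\pi^F-\pi=\alpha(\varphi)$ and $(1-\pi^F)(\mu^F-m)=\beta(\varphi)$. The denominator of $R$ is $1-\pi^F\in(0,1)$, and (\ref{cov}) becomes
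\begin{equation}\label{biasR}
b_j=\sum_fp_{j,f}R(\varphi_{j,f}).
\end{equation}
We will use the centred functions
\[
g_z=\{A-\pi+z(1-A)(Y-m)\}/4,\qquad z\in[-1,1].
\]
They satisfy $|g_z|\le1/2$, $\alpha(g_z)=\pi(1-\pi)/4$ and $\beta(g_z)=z(1-\pi)\sigma^2/4$. Therefore
\begin{equation}\label{local}
\pm R(ug_{\pm1})\ge u^2\pi(1-\pi)^2\sigma^2/16\qquad\text{for }|u|\le1 .
\end{equation}
When we apply the intermediate value theorem, we take the smallest root, which is a measurable function of the history.

Finally, models with the same observed law can be mixed. Draw a model with probabilities $(\eta_k)$ and include its label in $F$. The label is independent of $O$. By (\ref{cov}), the bias is the $\eta$-weighted average of the biases. The entropy is the weighted average of the entropies plus the entropy of the label.

\subsection{Proof of Theorem 2}\label{pf2}

(a) We move the posterior tangentially to circles, a strategy familiar from the game of Kohn and Serfaty (2006). Let $F$ have $k$ independent components, each uniform on three points. Divide the sessions into at most $k$ consecutive blocks of length at most $J'=\lceil J/k\rceil$. In each block the densities depend on one new component, whose posterior is uniform at the start of the block.

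Write this posterior as $(1/3,1/3,1/3)+x_j$. Choose a unit vector $v$ orthogonal to both $x_j$ and $(1,1,1)$, and put
\[
\rho=1/(6\sqrt{J'}),\qquad u_f=\rho v_f/p_{j,f},\qquad\varphi_{j,f}=u_fg_z .
\]
Then (\ref{split}) holds and $x_{j+1}=x_j+\rho g_zv$, so that $\|x_{j+1}\|_2^2\le\|x_j\|_2^2+\rho^2/4$ along every path. Throughout the block we thus have $\|x_j\|_2\le1/12$, $1/4\le p_{j,f}\le5/12$ and $|u_f|\le2/3$.

It follows that $\sum_fp_{j,f}u_f^2\ge12\rho^2/5=1/(15J')$. By (\ref{biasR}) and (\ref{local}), the bias at $z=\pm1$ has sign $\pm$ and magnitude at least $\pi(1-\pi)^2\sigma^2/(240J')$. It is continuous in $z$, so some $z$ gives exactly $\pi(1-\pi)(\gamma^{\obs}-\gamma)$.

(b) Let $p$ be the posterior of class 1. Let $T$ be the total variation distance between the laws $Q_1,Q_0$ of $X_j$ in the two classes, given $H_j$. Then
\[
b_j=p(1-p)(\pi^1-\pi^0)(\mu^1-\mu^0),\qquad|\pi^1-\pi^0|\le T .
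\]
One class, say class 1, has $1-\pi^1\ge\delta$. The identity $(1-\pi^1)(\mu^1-\mu^0)=\int(1-A)(Y-\mu^0)\,d(Q_1-Q_0)$ then gives $|\mu^1-\mu^0|\le T/\delta$. Hence $b\le p(1-p)T^2/\delta$, which is symmetric in the two classes.

Assume $b>0$. The next posterior $p'$ satisfies $\E\{(p'-p)_+\mid H_j\}=p(1-p)T$. With positive conditional probability, therefore, $p'-p\ge\{p(1-p)\delta b\}^{1/2}$. Label the classes so that $p\ge1/2$ at the first session with positive probability. With positive probability the above increase then occurs at every session. At each of these steps,
\[
\sqrt{1-p}-\sqrt{1-p'}\ge\frac{p'-p}{2\sqrt{1-p}}\ge\sqrt{\delta b/8}.
\]
Thus $J\sqrt{\delta b/8}\le\sqrt{1/2}$. \hfill$\square$

\subsection{Proofs of Theorem 3 and Corollary 2}\label{pf3}

\paragraph{Lower bound.} Under latent positivity, $\mu^F$ lies in the closure of the range of $\Lambda'$. If $\Lambda'(t)$ lies between $m$ and $\mu^F$, the variational formula for divergence gives
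\[
K^0\ge t\mu^F-\Lambda(t)\ge t\Lambda'(t)-\Lambda(t).
\]
Letting $\Lambda'(t)\to\mu^F$ in (\ref{kappa}), we obtain
\[
\pm(\pi^F-\pi)(\mu^F-m)\le\kappa^\pm\{\kl(\pi^F\|\pi)+(1-\pi^F)K^0\}.
\]
Equations (\ref{cov}) and (\ref{chain}) now give $\sum_j\E\{(b_j)_+/\kappa_j^++(b_j)_-/\kappa_j^-\}\le\Ent(F)$. The left side is $Jt_J\|w\|_*$.

\medskip
For the upper bound we mix two models. The first has nearly minimal entropy and produces the required bias until a stopping time. It resembles a feedback code (Horstein, 1963) run at a rate just too high for decoding. The second has negligible entropy and produces the bias after the stopping time. The problem of matching a law exactly with a latent variable of small entropy is related to exact common information (Kumar et al., 2014).

\paragraph{Step 1: a nearly optimal perturbation.} For $(q,t)\in(0,1)\times\mathbb R$, define $g$ by
\[
1+g=A\frac q\pi+(1-A)\frac{1-q}{1-\pi}e^{tY-\Lambda(t)}.
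\]
Then $R(g)=(q-\pi)\{\Lambda'(t)-m\}$, and $K(g)=\E_P\{(1+g)\log(1+g)\mid H\}$ is the denominator in (\ref{kappa}). Let $\kappa_r^\pm$ be the maximum of $\pm R(g)/K(g)$ over the compact set
\[
\{(q,t)\in[1/r,1-1/r]\times[-r,r]:\ \pm R(g)\ge1/r\}.
\]
By (C1) and the bound $\Lambda''(t)\ge e^{-|t|}\sigma^2$, this set contains $(1-\delta/2,\pm1)$ for all states once $r$ is large. Moreover, $\kappa_r^\pm\uparrow\kappa^\pm$ as $r\to\infty$.

Fix such an $r$ and a number $a\in(0,1/2)$. Below, $C$ denotes constants that may depend on $r$, $w$ and the constants in (C1) and (C2), but not on $a$ or $J$. Put $w_j=w(S_j)$. Let $g^{(j)}$ be a measurable maximizer with the sign of $w_j$, either sign being allowed if $w_j=0$. Write $R_j=|R(g^{(j)})|$ and $K_j=K(g^{(j)})$. Then $1/C\le1+g^{(j)}\le C$ and $R_j\ge1/r$. The quantity $c(S_j)=|w_j|K_j/R_j$ is bounded, and its mean $\bar c_r$ decreases to $\|w\|_*$ as $r\to\infty$. Set
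\[
\epsilon=\max\{t_J/(1-a),\ J^{-1/2}\},
\]
which tends to zero. We take $J$ to be large.

\paragraph{Step 2: the first model.} Let $F$ be uniform on $N$ classes, with $N$ chosen below. Put $\Phi_j=\sum_fp_{j,f}^{1+a}$, so that $\Phi_1=N^{-a}$. We first describe one session, assuming that
\begin{equation}\label{spread}
\max_fp_{j,f}\le J^{-2}.
\end{equation}

Order the classes by increasing posterior probability. For small $e\ge0$, fill a total mass $e$ in this order. That is, let $v_f=1$ on an initial segment, let $v_f\in[0,1]$ for the next class, and let $v_f=0$ afterwards, with $\sum_fp_{j,f}v_f=e$. Set
\[
1+\varphi_{j,f}=1+\frac{v_f-e}{1-e}\,g^{(j)}=v_f(1+g^{(j)})+(1-v_f)\Big(1-\frac{e\,g^{(j)}}{1-e}\Big).
\]
These densities are positive and satisfy (\ref{split}). All nonzero terms of (\ref{biasR}) have the sign of $R(g^{(j)})$, and the classes with $v_f=1$ have mass at least $e-J^{-2}$. The bias is therefore at least $(e-J^{-2})R_j$ in magnitude. It is continuous in $e$ and vanishes at $e=0$. Hence we can choose
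\[
e_j\le\epsilon|w_j|/R_j+J^{-2}\le C\epsilon
\]
so that the bias is exactly $\epsilon w_j$.

By convexity of $x^{1+a}$ and Taylor expansion,
\[
\E_P\{(1+\varphi_{j,f})^{1+a}\mid H_j\}\le v_f(1+aK_j+Ca^2)+(1-v_f)(1+Cae_j^2).
\]
The sequences $v_f$ and $p_{j,f}^a$ are oppositely ordered, so Chebyshev's sum inequality gives $\sum_fp_{j,f}^{1+a}v_f\le e_j\Phi_j$. Consequently,
\begin{equation}\label{potential}
\log\frac{\E_P(\Phi_{j+1}\mid H_j)}{\Phi_j}\le a\{\epsilon c(S_j)+C\epsilon(a+\epsilon)+CJ^{-2}\}.
\end{equation}
Since $|(1+\varphi_{j,f})^{1+a}-1|\le C(v_f+e_j)$, we also have $|\Phi_{j+1}/\Phi_j-1|\le C\epsilon$ along every path.

Next we define the stopping time. Let $\mathsf T$ be the transition operator of $(S_j)$. Uniform ergodicity implies that $G=\sum_{k\ge0}(\mathsf T^kc-\bar c_r)$ is bounded. The variables $D_j=G(S_{j+1})-\mathsf TG(S_j)$ are bounded martingale differences, and
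\[
\sum_{k<j}\{c(S_k)-\bar c_r\}=\sum_{k<j}D_k+G(S_1)-G(S_j).
\]
Starting from $Z_1'=Z_1''=1$, define
\[
Z_{j+1}'=Z_j'\frac{\Phi_{j+1}}{\E_P(\Phi_{j+1}\mid H_j)},\qquad Z_{j+1}''=Z_j''(1+\epsilon D_j),\qquad Z_j=\frac{Z_j'+Z_j''}2 .
\]
Let $\tau$ be the first $j$ with $Z_j\ge J^2$, and put $\tau=\infty$ if there is none. We use the above densities for $j<\tau$. For $j\ge\tau$, we set $\varphi_{j,f}=0$ and keep $Z_j$ constant. Then $Z_j$ is a function of $H_j$ and a positive martingale under $P$. Its relative increments $\zeta_j=Z_{j+1}/Z_j-1$ satisfy $|\zeta_j|\le C\epsilon$.

It remains to verify (\ref{spread}) for $j<\tau$, which we do by induction. For such $j$, both $Z_j'$ and $Z_j''$ are below $2J^2$. Also, $\epsilon\sum_{k<j}D_k\le\log Z_j''+C\epsilon^2J$. Summing (\ref{potential}) over the earlier sessions gives
\[
\log\Phi_j\le-a\log N+aJ\epsilon(\bar c_r+Ca+C\epsilon)+C\log J .
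\]
Choose the smallest $N$ for which the right side is at most $-4\log J$. Then $\max_fp_{j,f}\le\Phi_j^{1/(1+a)}\le J^{-2}$, which closes the induction. Since $J\epsilon\ge\sqrt J$, this model has
\[
\text{bias }\ \epsilon w_j1(j<\tau)\qquad\text{and entropy }\ \log N\le J\epsilon\{\bar c_r+Ca+o(1)\}.
\]

\paragraph{Step 3: the second model.} We construct a model with bias
\[
b_j'=\frac{1-a}a\,\epsilon w_j1(j\ge\tau)
\]
and entropy at most one. Put $M_j=Z_j/(4J^2)$, with $Z_j$ the function of $H_j$ defined in Step 2. Then $M_j\le1/2$ always, and $M_j\ge1/4$ for $j\ge\tau$.

The classes are $0$ and the sign vectors $\xi\in\{-1,1\}^J$. Class $0$ has prior mass $1-M_1$, and the sign vectors share the mass $M_1$ equally. The entropy is at most $\log2+J\log2/(4J^2)\le1$. For $z\in[-1,1]$, to be chosen as a function of $H_j$, set
\[
\varphi_{j,0}=-\frac{M_j\zeta_j}{1-M_j},\qquad\varphi_{j,\xi}=\zeta_j+\xi_jg_z .
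\]
By induction, the sign vectors have total posterior mass $M_j$. Within this group, $\xi_j,\ldots,\xi_J$ remain independent and uniform, because earlier densities do not involve them. Thus (\ref{split}) holds, and the bias is
\[
\frac{M_j}2\{R(\zeta_j+g_z)+R(\zeta_j-g_z)\}+(1-M_j)R(\varphi_{j,0}).
\]
The last term is at most $CM_j^2\epsilon^2$ in magnitude. By (C1), $R$ is Lipschitz in the supremum norm on $\{|\varphi|\le3/4\}$. Using (\ref{local}), the bias at $z=\pm1$ therefore has sign $\pm$ and magnitude at least
\[
M_j(\delta^4/16-C\epsilon)\ge M_j\delta^4/32 .
\]
This exceeds $|b_j'|$, because $b_j'=0$ before $\tau$, while $M_j\ge1/4$ and $|b_j'|\le C\epsilon/a\to0$ from $\tau$ onwards. By continuity, some $z$ gives exactly $b_j'$.

\paragraph{Step 4: mixing.} Put $\eta=t_J/\{(1-a)\epsilon\}\le1$. Mix the first model, the second model and the unconfounded model with probabilities $\eta(1-a)$, $\eta a$ and $1-\eta$. At every session, whether before or after $\tau$, the bias is $\eta(1-a)\epsilon w_j=t_Jw_j$. The entropy is at most
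\[
\eta\{\log(1/\eta)+3+\log N\}.
\]
Since $\liminf Jt_J>0$, we have $\log(1/\eta)=O(\log J)=o(J\epsilon)$. The entropy is therefore at most $Jt_J\{\bar c_r+Ca+o(1)\}/(1-a)$. Letting $J\to\infty$, then $a\to0$, and then $r\to\infty$ proves the theorem. \hfill$\square$

\paragraph{Proof of Corollary 2.} The value $\psi=\psi^{\obs}-(h/J)\Delta$ corresponds to $t_J=h/J$ and $w=\pi(1-\pi)W^\top\Delta$. The lower bound gives the inclusion in $\mathcal K$. The map $\Delta\mapsto\|w\|_*$ is finite, convex and positively homogeneous. It is positive for $\Delta\ne0$, so $\mathcal K$ is a compact convex body. By the upper bound, each nonzero interior point of $\mathcal K$ belongs to the rescaled set for all large $J$. Applying this to a finite net of such points gives Hausdorff convergence. \hfill$\square$

\subsection{Proofs of Theorems 4 and 5}\label{pf45}

\paragraph{Theorem 4.} Order the pairs $(i,j)$ lexicographically. Let $\mathcal F_{ij}$ be generated by the external data, the earlier patients and $H_{ij}$. By the definition of the blip and latent ignorability,
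\[
\rho_{ij}:=\E\{(A-\widehat\pi)(Y-A\gamma-\widehat m)\mid\mathcal F_{ij}\}=\E\{(A-\widehat\pi)(Y^0-\widehat m)\mid\mathcal F_{ij}\}=\E\{(\pi^F-\widehat\pi)(\mu^F-\widehat m)\mid\mathcal F_{ij}\}.
\]
Apply Lemma~\ref{lem1} to the last expression. Since $\pi$ is the conditional mean of $\pi^F$, and $m$ is the $(1-\pi^F)$-weighted conditional mean of $\mu^F$, the resulting bound splits as
\[
|\rho_{ij}|\le\E\{\kl(\pi^F\|\pi)+(1-\pi^F)\kl(\mu^F\|m)\mid\mathcal F_{ij}\}+\kl(\pi\|\widehat\pi)+(1-\pi)\kl(m\|\widehat m).
\]
With (\ref{chain}), this gives $n^{-1}\sum_{i,j}\E|\rho_{ij}|\le h+\mathcal E$. Alternatively, the identity $\E(Y^0\mid H)=m+b/(1-\pi)$ yields
\[
\rho_{ij}=b\,\frac{1-\widehat\pi}{1-\pi}+(\pi-\widehat\pi)(m-\widehat m).
\]
Theorem~\ref{thm1} then bounds the same sum by $h/\delta+\mathcal R$.

At the true $\psi$, each coordinate of each summand of $U(\psi)$ lies in $[-2,2]$. Apply the Azuma--Hoeffding inequality and a union bound to the martingale part, and Markov's inequality to $\sum_{i,j}|\rho_{ij}|$. With probability at least $1-\alpha$,
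\[
\|U(\psi)\|_\infty\le\sqrt{\frac{8\log(4d/\alpha)}{nJ}}+\frac{2B}{\alpha J}\le\frac\lambda2 .
\]

The rest is a standard sup-norm argument (cf.\ Lounici, 2008), on the intersection of this event and the event in (C3). Moving from $\psi$ to $\psi+v$ changes the objective by at least $\lambda(\|\psi+v\|_1-\|\psi\|_1-\|v\|_1/2)$. Hence a minimizer exists, and $v=\widehat\psi-\psi$ satisfies $\|v\|_1\le4s\|v\|_\infty$. The optimality condition $\|U(\widehat\psi)\|_\infty\le\lambda$ gives $\|\widehat\Gamma v\|_\infty\le3\lambda/2$. Therefore
\[
\|v\|_\infty\le M\Big(\frac{3\lambda}2+\frac{\|v\|_1}{8Ms}\Big)\le\frac{3M\lambda}2+\frac{\|v\|_\infty}2 .
\]
This proves the error bound, from which the selection statement follows. \hfill$\square$

\paragraph{Theorem 5.} Let $P_0$ be the law with $L_j=W_j$ in which treatments and outcomes are independent fair coins. First suppose that $\beta$ is at most the second term of the maximum. By Theorem~\ref{thm2}(a), $P_0$ arises both from a model with $\psi=0$ and from a model with $\gamma_j=\beta W_{j1}$. Any rule errs with probability at least $1/2$ in one of the two.

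Otherwise, consider the $d$ unconfounded models in which $Y_j$ is Bernoulli with mean $1/2+\beta A_jW_{jk}$, for $k=1,\ldots,d$. In each, the whole sample has divergence at most $2nJ\beta^2$ from a sample drawn from $P_0$. By Fano's inequality, the largest error probability is at least $1-(2nJ\beta^2+\log2)/\log d\ge1/2$. \hfill$\square$

\subsection{Proof of Theorem 6}\label{pf6}

(a) Choose the starting session $j$ uniformly from $1,\ldots,J_\ell$, and relabel the sessions of its window as $1,\ldots,\ell$. The expectation $\E$ includes this random choice. Let $\E^*$ refer to the law in which the treatments in the window are set to one. Put $V_{\ell+1}=Y_\ell$, and for $k=\ell,\ldots,1$ define
\[
V_k=\E_P(V_{k+1}\mid H_k,A_k=1),\qquad\Delta_k=\E(V_{k+1}\mid H_k,A_k=1,F)-V_k .
\]
Then $\theta_\ell-\theta_\ell^{\obs}=\sum_k\E^*\Delta_k$.

Let $T_0=1$ and $T_k=\prod_{i\le k}\pi_i^F/\pi_i$. For any integrable function $f$ of $(H_k,F)$,
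\begin{equation}\label{change}
\E^*(T_kf)=\E\Big(f\prod_{i\le k}\frac{A_i}{\pi_i}\Big).
\end{equation}
The same identity holds with $T_{k-1}$ and the product over $i<k$. Taking $f=\Delta_k$ in (\ref{change}), we may replace $\Delta_k$ on the right by $V_{k+1}-V_k$, and so $\E^*(T_k\Delta_k)=0$. For $T\ge0$ and $|\Delta|\le1$,
\[
|1-T||\Delta|\le(1-\sqrt T)^2+2\sqrt T\,|1-\sqrt T||\Delta|\le2(1-\sqrt T)^2+T\Delta^2 .
\]
It follows that
\[
|\theta_\ell-\theta_\ell^{\obs}|\le\sum_{k=1}^\ell\E^*\{2(1-\sqrt{T_k})^2+T_k\Delta_k^2\}.
\]

Put $\iota=h/J_\ell$. At each position in the window, the information $I(F;X_k\mid H_k)$, averaged over the starting session, is at most $\iota$. Pinsker's inequality and (\ref{change}) give $\E^*(T_k\Delta_k^2)\le\delta^{-k}\iota/2$. Since $(\sqrt q-\sqrt\pi)^2\le\kl(q\|\pi)$, we also have
\[
\E^*(\sqrt{T_k}-\sqrt{T_{k-1}})^2=\E^*\Big\{T_{k-1}\frac{(\sqrt{\pi_k^F}-\sqrt{\pi_k})^2}{\pi_k}\Big\}\le\delta^{-k}\iota .
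\]
Minkowski's inequality gives $\E^*(1-\sqrt{T_k})^2\le\delta^{-k}\iota/(1-\sqrt\delta)^2\le11.7\,\delta^{-k}\iota$. Finally, $\sum_{k\le\ell}\delta^{-k}\le2\delta^{-\ell}$, which proves (a).

(b) Let $F$ be a list of $k$ independent uniform signs. Call a session \emph{eligible} if it is immediately preceded by $\ell-1$ treated sessions. Each of the first $k$ eligible sessions uses the next sign in the list.
\begin{itemize}
\item If the sign is positive, treatment has probability $3/4$, and the treated outcome is Bernoulli with mean $1/3$.
\item If the sign is negative, treatment has probability $1/4$, and the treated outcome is $1$.
\end{itemize}
All other treatments and outcomes are fair coins, and covariates follow $P$. An unused sign is independent of the history. Averaging over it gives a fair treatment and a fair outcome, so the observed law is $P$ and $\theta_\ell^{\obs}=1/2$.

Under the intervention, the last session of a window is eligible. Its mean outcome is $2/3$ if a sign is still available and $1/2$ otherwise. Consider a window starting at $j$, with $j-1\le k2^{\ell-2}$. The expected number of eligible sessions before $j$ is at most $k/2$, so fewer than $k$ occur with probability at least $1/2$. For $j>1$, we independently have $A_{j-1}=0$ with probability $1/2$. In that case, and also when $j=1$, no session of the window before the last is eligible. A sign is therefore available with probability at least $1/4$. These windows form a fraction at least $\min\{1,k2^{\ell-2}/J_\ell\}$ of all windows, and the others contribute a nonnegative amount. Thus
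\[
\theta_\ell-\tfrac12\ge\tfrac16\cdot\tfrac14\min\{1,\ k2^{\ell-2}/J_\ell\}\ge\tfrac1{96}\min\{1,\ 2^\ell k/J_\ell\}.
\]
\hfill$\square$

\end{document}
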